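\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\bigskip\bigskip\textbf{#1}\bigskip}
\newcommand{\fin}{~~$\blacksquare$}

\begin{document}

\begin{center}
\textbf{Paperfolding curves and coverings of the plane,}

\textbf{with or without local isomorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent ABSTRACT. We show that the plane contains at most eight pairwise disjoint complete folding curves. This bound is optimal; the previous one was $24$.

We divide the sequences of folding instructions into three families. The first contains almost all sequences, including that of the dragon curve. Each of its curves belongs to exactly one covering of the plane by complete folding curves, and this covering has at most three curves. For the two other families, the largest coverings have six and eight curves. We also count the coverings with a given number of curves in each local isomorphism class, which answers a question of F. Oger.

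\bigskip\bigskip

Folding a strip of paper in two $n$ times and opening each fold to a right angle gives an $n$-folding curve (see [2]). Complete folding curves are the two-sided infinite limits of such curves. They were introduced by Oger [3], who proved that each of them extends, essentially uniquely, to a covering of the plane which satisfies the local isomorphism property, and that this covering has at most $6$ curves. In [4] he showed that the possible numbers are $1,2,3,4,6$. The classes in which $3$ or $4$ curves occur were not determined, and in [5, Section 1] he asks for the number of coverings by $1$, $2$, $3$ or $4$ curves in each local isomorphism class.

Much less was known without the local isomorphism property. There is a covering by $8$ curves [3, Fig. 9], and there are never more than $24$ disjoint curves [3, Th. 3.16].

In the present paper we remove the hypothesis of local isomorphism from both the bound and the uniqueness statement. The exact bound is $8$, even for disjoint curves which do not cover the plane (Theorem 1.1). For coverings we obtain more. A complete folding curve has a sequence of instructions $\varepsilon=(\varepsilon_n)_{n\in\mathbb N}$ with values $\pm1$. Write $R=\{n\mid\varepsilon_n=\varepsilon_{n+1}\}$. We call $\varepsilon$ \emph{generic} if $R$ contains infinitely many even and infinitely many odd integers, \emph{ultimately alternating} if $R$ is finite, and \emph{semi-alternating} otherwise. For each $\varepsilon$, the coverings which contain a curve with instructions $\varepsilon$ have exactly the following numbers of curves (Theorems 3.1 and 4.3):

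\begin{center}
\begin{tabular}{l|c|c}
$\varepsilon$ & with local isomorphism & all coverings\\ \hline
generic & $1,2,3$ & $1,2,3$\\
semi-alternating & $1,2,4$ & $1,\dots,6$\\
ultimately alternating & $1,2,6$ & $1,\dots,8$
\end{tabular}
\end{center}

\noindent Theorem 4.2 characterizes the curves which belong to a covering without the local isomorphism property. None of them has generic instructions.

The bound $8$ comes from a moment of inertia, which replaces the diameter in the area argument of [3, Th. 3.16]; such moments were computed for the dragon curve by Ryde [6]. For the other results we follow the boundaries between curves through successive derivations. Boundaries were described by substitutions, for the dragon curve, by Verrill [7], and the automaton of Section 3 is in the spirit of the neighbour graphs of self-affine tiles (see [1]). The analogue of Theorem 3.1 for triangular folding curves is [5, Th. 2.4].

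\sect{1. Disjoint complete folding curves.}

In this section we bound the mean square distance between a folding curve and a vertex of its middle half. Then we compare a union of disjoint curves with a disc of the same area.

\hd{Definitions.} We identify the plane with $\mathbb C$ and write $\G=\mathbb Z[i]$, $\lambda=1+i$. A \emph{curve} is a sequence of vertices $z_k\in\G$ such that the segments $[z_k,z_{k+1}]$ are distinct, have length $1$, and turn left ($\eta_k=+1$) or right ($\eta_k=-1$) at each $z_k$. Angles are rounded, so that two curves are disjoint if and only if they have no common segment. We do not distinguish a curve from its reverse.

A $0$-folding curve is a segment. An $(n+1)$-folding curve consists of an $n$-folding curve and its image under a quarter-turn about one of its endpoints. A curve $C=(z_k)_{k\in\mathbb Z}$ is a \emph{complete folding curve} if each finite subcurve is contained in an $n$-folding curve for some $n$. We use the following facts.

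\medskip\noindent (F1) [3, Prop. 1.1, Cor. 1.2 and 1.3] A sequence $(\eta_k)_{k\in\mathbb Z}$ is the sequence of turns of a complete folding curve if and only if there exist classes $I_n$ modulo $2^n$, with $I_0\supset I_1\supset\cdots$, such that the signs $\eta_k$ alternate along each $I_n-I_{n+1}$. Then the $I_n$ are unique, $(\eta_k)$ is not periodic, and $(z_{h-2^n},\dots,z_{h+2^n})$ is an $(n+1)$-folding curve for $h\in I_n$.

\medskip\noindent (F2) [3, Section 2] The vertices $z_k$ with $k\in I_n$ form, with the same turns, a complete folding curve $C^{(n)}$ on a coset $E_n(C)$ of $\lambda^n\G$. It is the $n$-th \emph{derivative} of $C$. We have $z_k\in E_n(C)$ if and only if $k\in I_n$.

\medskip The \emph{instructions} of $C$ are $\varepsilon_n=\eta_{h+2^n}$ for $h\in I_{n+2}$. They depend neither on $h$ nor on the orientation. The dragon curve has constant instructions.

\hd{Theorem 1.1.} Any set of pairwise disjoint complete folding curves has at most $8$ elements.

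\bigskip Let $K$ be an $n$-folding curve. We denote by $\mu_K$ the probability measure obtained by choosing a segment of $K$, then one of its endpoints, uniformly. A \emph{frame} of $K$ is one of the four similarities, direct or not, which send the endpoints of $K$ to $\pm1$; its ratio is $2^{1-n/2}$. For a vertex $p$ of $K$, the \emph{position} of $(K,p)$ in a frame is $(x,y,a,b)$, where $x+iy$ is the image of $p$ and $a+ib$ is the image of the barycentre of $\mu_K$. A change of frame changes the sign of $(x,a)$, of $(y,b)$, or of both. We write
\[
\Theta(x,y,a,b)=\tfrac12(1+y-x,\ 1+y+x,\ b,\ 1+a).
\]

\hd{Lemma 1.1.1.} In any frame, the mean of $|z|^2$ for $\mu_K$ is $1$. Let $H$ be a half of $K$ and $p$ a vertex of $H$. There are a frame of $H$ which sends the middle vertex of $K$ to $1$, and a frame of $K$ which sends the common endpoint of $H$ and $K$ to $1$, such that $\Theta$ sends the position of $(H,p)$ to that of $(K,p)$.

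\hd{Proof of the Lemma.} Take the frame of $H$ in which the middle vertex of $K$ is $1$ and the endpoints of $K$ are $-1$ and $1-2i$. The other half is $\rho(H)$ for $\rho(z)=1+i(z-1)$. The map $\phi(z)=-\overline{\lambda(z+i)}/2$ sends $-1$ to $1$ and $1-2i$ to $-1$, so it gives a frame of $K$. We obtain $\Theta$ by applying $\phi$ to $x+iy$ and to $(u+\rho(u))/2$, where $u=a+ib$. The first statement follows by induction, since $|\phi(z)|^2+|\phi(\rho(z))|^2=|z|^2+1$.\fin

\hd{Lemma 1.1.2.} For $\xi=x-a$ and $\zeta=y-b$, each position satisfies
\begin{gather*}
|a|\le\tfrac13,\quad |b|\le\tfrac23,\quad |x|\le2,\quad |y|\le2,\quad |\xi|\le\tfrac{11}6,\quad|\zeta|\le\tfrac43,\\
|x|+|y|\le3,\quad |y|+|\xi|\le\tfrac83,\quad |x|+|\zeta|\le\tfrac83,\quad|\xi|+|\zeta|\le\tfrac{11}4 .
\end{gather*}
If $n\ge1$, then in a suitable frame we also have $b\ge\frac13$ and $y\ge|x|-2$.

\hd{Proof of the Lemma.} The displayed inequalities do not depend on the frame. They hold for $n=0$, where the positions are $(\pm1,0,0,0)$. Denote with primes the values obtained by applying $\Theta$. We have $2\xi'=1+\zeta-x$, $2\zeta'=y+\xi$ and
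\[
\begin{array}{ll}
y'+x'=1+y, & y'-x'=x,\\
y'+\xi'=1+(y+\zeta)/2, & y'-\xi'=x+b/2,\\
\zeta'+x'=y+(1-a)/2, & \zeta'-x'=x-(1+a)/2,\\
2(\zeta'+\xi')=1+y+\zeta-a,\qquad & 2(\zeta'-\xi')=x+\xi+b-1.
\end{array}
\]
Each inequality for the primed values follows from the triangle inequality and $|s|+|t|=\max|s\pm t|$. The first line also gives $y'\ge|x'|-2$, and we have $b'=(1+a)/2\ge\frac13$.\fin

\hd{Lemma 1.1.3.} Let $K=(z_0,\dots,z_N)$ be an $n$-folding curve with $n\ge3$, and let $p=z_k$ with $N/4\le k\le3N/4$. Then $\int|z-p|^2\,d\mu_K\le17N/24$.

\hd{Proof of the Lemma.} Let $J$ be one of the two middle quarters of $K$ which contains $p$. Apply Lemma 1.1.1 to $J$ and the half $H\supset J$, then to $H$ and $K$. The two frames of $H$ which appear send the middle vertex of $K$ to $1$, so they are equal or conjugate. Hence, for some position $(x,y,a,b)$ of $(J,p)$, one of
\[
\left(\tfrac{1+x}2,\tfrac{2+y}2,\tfrac{1+a}4,\tfrac{2+b}4\right),\qquad
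\left(-\tfrac y2,\tfrac{1-x}2,-\tfrac{1+a}4,\tfrac{2+b}4\right)
\]
is a position $(X,Y,A,B)$ of $(K,p)$. By Lemma 1.1.1, the integral is $\frac N4(1+X(X-2A)+Y(Y-2B))$. This is $\frac N4(1+G/4)$, where $G$ is respectively
\[
G_1=(1+x)\xi+(2+y)\zeta,\qquad G_2=y(y-1-a)+(x-1)(x+1+b).
\]
It suffices to show that $G_1$ and $G_2$ are at most $22/3$.

We have $G_1\le M=(1+|x|)|\xi|+(2+|y|)|\zeta|$. As $M$ does not depend on the frame, we can suppose $b\ge\frac13$ and $y\ge|x|-2$ in order to bound it.

\noindent - If $y\ge b$, then $M\le\min(3,4-y)(\frac83-y)+(2+y)\min(y-\frac13,\frac43)$. This bound is convex between consecutive points of $\{\frac13,1,\frac53,2\}$, where its values are $7,7,\frac{65}9,\frac{20}3$.

\noindent - If $0\le y<b$, then $M\le\frac{11}2+(2+y)(\frac23-y)\le\frac{41}6$.

\noindent - If $y<0$, then $|y|=|\zeta|-b\le1$ and $M\le(3-|y|)|\xi|+(2+|y|)|\zeta|$. So $M$ is at most the larger of $3|\xi|+2|\zeta|\le\frac{11}2+\frac{11}6=\frac{22}3$ and $2|\xi|+3|\zeta|\le\frac{11}2+\frac43$.

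For $G_2$, we have $|y|\le\min(2,3-|x|)$ and
\[
G_2\le|y|(|y|+1+a)+x^2-1+\tfrac23|x-1|.
\]
For $x\ge0$ we use $|y|+1+a\le\min(2,3-x)+\frac43$. The resulting bound is convex on $[0,1]$ and $[1,2]$, with values $\frac{19}3,\frac{20}3,6$ at $0,1,2$. For $x\le0$ we use $|y|+1+a\le1+x+|y|+|\xi|\le x+\frac{11}3$. The resulting bound is convex on $[-2,-1]$ and $[-1,0]$, with values $\frac{20}3,\frac{20}3,7$ at $-2,-1,0$.\fin

\hd{Proof of the Theorem.} Consider $r$ disjoint complete folding curves. Fix a vertex $p_j$ on each, and write $c=1+\max|p_j|$. Let $n\ge3$. Each integer is within $2^{n-2}$ of $I_{n-1}$, so by (F1) the $j$-th curve has an $n$-folding subcurve with $p_j$ in its middle half.

To each segment of these subcurves, associate the square which has it as a diagonal. These squares do not overlap, and their union $\Omega$ has area $r2^{n-1}$. Each square lies within distance $1$ of both endpoints of its segment. By Lemma 1.1.3 and Minkowski's inequality, the mean of $|z|^2$ on $\Omega$ is at most $(\sqrt{17\cdot2^n/24}+c)^2$. It is also at least the mean on the disc with centre $0$ and the same area, which is $r2^n/4\pi$. Letting $n$ tend to infinity, we obtain $r\le17\pi/6<9$.\fin

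\sect{2. Walls, derivation and frontiers.}

From now on, a \emph{covering} is a set of disjoint complete folding curves which contains all the unit segments of $\G$. We encode coverings by diagonal walls, as in the usual mirror models, and we interpret derivation as a contraction of the graph of walls.

We say that a covering satisfies the \emph{local isomorphism property} if, for a suitable orientation of its curves, each of its bounded patches has a translated copy in every large enough disc. By [3, Prop. 1.1 and 1.5], two complete folding sequences are locally isomorphic if and only if they have the same instructions. Also, reversing a curve exchanges the types $H$ and $V$ of [3]. So the results of [3] which we need read as follows.

\medskip\noindent (F3) [3, Th. 3.2 and 3.5] A covering satisfies the local isomorphism property if and only if all its curves have the same sets $E_n$ and the same instructions. The local isomorphism classes of such coverings correspond to the sequences $\varepsilon$.

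\medskip\noindent (F4) [3, Th. 3.15] If $\bigcap E_n\neq\emptyset$, such a covering has $6$ curves if $\varepsilon$ is ultimately alternating, and $2$ curves otherwise.

\medskip\noindent (F5) [3, Th. 3.7] For each $\varepsilon$ there is a covering by one curve with instructions $\varepsilon$.

\hd{Definitions.} A \emph{square} is a unit square with vertices in $\G$. A \emph{wall} at $v\in\G$ is one of the two segments with midpoint $v$ which join the centres of two opposite squares at $v$. It \emph{touches} these two squares. A \emph{pattern} is a choice of one wall at each point of $\G$. The wall at $v$ separates the four unit segments at $v$ into two right angles. Linking the segments in this way gives the \emph{trajectories} of the pattern. We identify a covering with the pattern whose trajectories are its curves.

A \emph{chain} is a sequence $\G=E_0\supset E_1\supset\cdots$, where $E_n$ is a coset of $\lambda^n\G$. We write $F_n=E_n-E_{n+1}$ and $E_\infty=\bigcap E_n$; the last set has at most one point. A pattern is \emph{regular} for this chain if, for each $n$:

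\medskip\noindent $(\ast_n)$ the walls at $v,w\in F_n$ are parallel if and only if $v-w\in\lambda^{n+2}\G$.

\medskip\noindent This periodicity was observed in [4, Section 2]. It implies that the walls on $F_n$ are invariant under the quarter-turns about the points of $E_{n+1}$.

\bigskip Now consider a pattern which satisfies $(\ast_0)$. Each square $Q$ has two opposite vertices in $F_0$, and the wall at exactly one of them touches $Q$. We denote this vertex by $A(Q)$ and the other by $\bar A(Q)$. Let $Q'$ be the square of the lattice $E_1$ with centre $A(Q)$. Two distinct squares have the same image if and only if they are joined by a wall on $F_0$.

For $v\in E_1$, the map $Q\mapsto Q'$ commutes with the quarter-turn about $v$. So it is a bijection from the four squares at $v$ to the four squares of $E_1$ at $v$. If the wall at $v$ touches $Q_1$ and $Q_2$, we define the \emph{derived wall} at $v$ as the one which touches $Q_1'$ and $Q_2'$. This gives the \emph{derived pattern} on $E_1$, with the following properties.

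\medskip\noindent (D1) Its graph of walls is obtained by contracting the walls on $F_0$. For a vertex $v\in E_1$ of $Q$, the wall at $v$ touches $Q$ if and only if the derived wall touches $Q'$.

\medskip\noindent (D2) Once the walls on $F_0$ are given, the wall and the derived wall at $v\in E_1$ determine each other, by a rule which is invariant under $\lambda^2\G$. Hence each pattern on $E_1$ has two antiderivatives, one for each choice of the walls on $F_0$. For $n\ge1$, the walls satisfy $(\ast_n)$ if and only if the derived walls do.

\medskip\noindent (D3) Each segment $e$ is the common side of an \emph{outer} square $P$ and an \emph{inner} square $Q$, named so that its endpoint in $F_0$ is $A(P)=\bar A(Q)$. The trajectory through $e$ follows the two sides of $Q$ at $\bar A(Q)$. We replace these by the diagonal $e'$ of $Q$ which joins their other endpoints; it is the common side of $P'$ and $Q'$. This transforms the trajectories into those of the derived pattern and preserves the turns at the points of $E_1$.

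\medskip A regular pattern can be derived indefinitely. We speak of $n$-walls and $n$-squares for its $n$-th derivative, drawn on $E_n$. An $n$-square $Q$ has the vertices $A(Q),\bar A(Q)\in F_n$, one vertex $B(Q)\in F_{n+1}$ and one vertex $D(Q)\in E_{n+2}$.

\hd{Proposition 2.1.} 1) The trajectories of a regular pattern are complete folding curves $C$ with $E_n(C)=E_n$. They all have the same instructions, and $\varepsilon_n$ is the turn of $(D(Q),\bar A(Q),B(Q))$ for any $n$-square $Q$.

\noindent 2) Each chain and each $\varepsilon$ come from a regular pattern, which is unique apart from the wall on $E_\infty$.

\noindent 3) Each complete folding curve is a trajectory of a regular pattern.

\noindent 4) A covering satisfies the local isomorphism property if and only if it is regular.

\hd{Proof.} The wall at a vertex $z_k$ of a trajectory is parallel to $z_{k+1}-z_{k-1}$. So its slope is $\pm(-1)^k\eta_k$, with a sign independent of $k$.

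For 1), every second vertex is in $F_0$, and two successive such vertices are at distance $\sqrt2$. By $(\ast_0)$ their turns are opposite. The same argument applies to each derivative, and we conclude by (D3) and (F1). The value of $\varepsilon_n$ is read on the $n$-th derivative. It does not depend on $Q$, because the quarter-turns about the points of $E_{n+1}$ preserve the labels and generate a group which is transitive on $n$-squares.

For 2), we choose successively the $n$-walls on $F_n$. The two possible choices give opposite values of $\varepsilon_n$, and (D2) then determines the walls on $F_n$.

For 3), successive vertices of $C$ in $E_n(C)-E_{n+1}(C)$ are at distance $|\lambda|^{n+1}$ and require opposite slopes. So the required walls extend to walls which satisfy $(\ast_n)$. Moreover $C$ passes at most once through $E_\infty$.

Finally, 4) follows from 1), 2), 3) and (F3).\fin

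\hd{Definitions.} The graph of walls of a covering has no cycle, since a cycle would enclose a complete curve. A \emph{frontier} (resp. \emph{half-frontier}) is a simple two-sided (resp. one-sided) infinite path in this graph. We denote by $W$ the union of all frontiers. By (D1), the frontiers of a regular covering correspond bijectively to those of its derivatives.

\hd{Lemma 2.2.} Let $\mathcal C$ be a covering.

\noindent 1) For $\mathcal U\subset\mathcal C$, the set $\partial\mathcal U$ of walls which have a curve of $\mathcal U$ on exactly one side is a union of frontiers without common walls.

\noindent 2) Each connected component of $\mathbb C-W$ contains exactly one curve.

\noindent 3) Far enough along either end of a frontier, each side is bordered by a single curve.

\hd{Proof.} Going around a square, we see that it is touched by an even number of walls of $\partial\mathcal U$. Pairing these walls in each square gives 1).

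Curves do not cross walls, so each component of $\mathbb C-W$ contains a curve. A path from a curve $C$ to another curve crosses $\partial\{C\}$ an odd number of times, so one of the frontiers given by 1) separates the two curves. This proves 2).

If a curve borders two walls of a frontier on the same side, it forms a loop with the frontier. No other curve can border an intermediate wall on that side, since it would be enclosed in the loop. As $\mathcal C$ is finite by Theorem 1.1, we obtain 3).\fin

\sect{3. Coverings which satisfy the local isomorphism property.}

Here we fix $\varepsilon$ and consider only regular coverings with instructions $\varepsilon$. We describe how one frontier, and then two neighbouring frontiers, behave under derivation. We write $s_n=+$ if $\varepsilon_{n+1}=-\varepsilon_n$, and $s_n=-$ otherwise.

\hd{Theorem 3.1.} Up to translation, the local isomorphism class associated to $\varepsilon$ consists of $2^\omega$ coverings by $1$ curve, $2^\omega$ coverings by $2$ curves, and:

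\noindent 1) $12$ coverings by $3$ curves if $\varepsilon$ is generic;

\noindent 2) $4$ coverings by $4$ curves if $\varepsilon$ is semi-alternating;

\noindent 3) $2$ coverings by $6$ curves if $\varepsilon$ is ultimately alternating.

\bigskip A \emph{tower} is a sequence $(Q_n)_{n\ge m}$ of $n$-squares with $Q_{n+1}=Q_n'$. We denote the vertices of $Q_n$ by $A_n,\bar A_n,B_n,D_n$, and we write $B_n^*=2A_n-B_n$, $D_n^*=2A_n-D_n$. Then
\[
\{A_{n+1},\bar A_{n+1}\}=\{B_n,B_n^*\},\qquad\{B_{n+1},D_{n+1}\}=\{D_n,D_n^*\}.
\]
The step $n$ is \emph{open} if $A_{n+1}=B_n$, that is, if the $n$-wall at $B_n$ touches $Q_n$. Otherwise it is \emph{closed}. Comparing the turns in Proposition 2.1, we obtain:
\begin{equation}
D_{n+1}=D_n\iff(\text{open and }s_n=+)\text{ or }(\text{closed and }s_n=-).
\end{equation}
So, once $Q_m$ and its labels are given, the sequences of open and closed steps correspond bijectively to the chains which have the given $E_{m+2}$.

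A frontier whose $n$-th derivative passes through the centre of $Q_n$ uses the $n$-walls at two vertices of $Q_n$, which we call its \emph{ports}. Its \emph{state} is $1$, $2$ or $3$ according as the ports are $\{A_n,D_n\}$, $\{B_n,D_n\}$ or $\{A_n,B_n\}$. From $Q_n$ to $Q_{n+1}$, a port $A_n$ is replaced by $B_n^*$ or $D_n^*$, and the other ports are unchanged. Since $\bar A_{n+1}$ is not a port, the only possible transitions are:
\begin{equation}
\begin{array}{l|l|l}
 & s_n=+ & s_n=-\\ \hline
\text{open} & 1\to2,\ \ 2\to1,\ \ 3\to3 & 1\to2,\ \ 2\to3,\ \ 3\to1\\
\text{closed} & 1\to2\text{ or }3 & 1\to1\text{ or }2
\end{array}
\end{equation}

\hd{Lemma 3.1.1.} If $D_n$ is not ultimately constant, then each sequence of states which obeys (2) comes from a frontier.

\hd{Proof of the Lemma.} Each prescribed port remains a prescribed port until it becomes some $A_k$. Its $k$-wall touches $Q_k$, so by (D1) its walls touch the preceding squares of which it is a vertex. The $m$-squares which are contracted to $Q_n$ form a subtree. Let $\gamma_n$ consist of the $m$-walls at the two prescribed ports of $Q_n$ and the path which joins them in this subtree. We have $\gamma_n\subset\gamma_{n+1}$, and each end is extended infinitely often. The union of the $\gamma_n$ is the $m$-th derivative of the required frontier.\fin

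\bigskip A \emph{tripod} is the union of three half-frontiers which have only their origin in common.

\hd{Lemma 3.1.2.} If $E_\infty=\emptyset$, then each component of $W$ is a frontier or a tripod, and there is no tripod if $\varepsilon$ is ultimately alternating. If $\varepsilon$ is not ultimately alternating, then exactly one covering, up to direct isometry, contains a tripod.

\hd{Proof of the Lemma.} If $E_\infty=\emptyset$, each finite path of walls is eventually contracted to a point. No $n$-square is touched by four walls, so each component of $W$ has at most three ends.

In the tower of the origin of a tripod, each $B_n$ is a port, so all steps are open. This determines the chain up to direct isometry. If $\varepsilon$ is ultimately alternating, (1) then gives $E_\infty\ne\emptyset$.

Otherwise, consider a tower whose steps are all open. By (1), $D_n$ is not ultimately constant. The three initial states give three frontiers by Lemma 3.1.1, and therefore a tripod. There are at least $3$ curves, so $E_\infty=\emptyset$ by (F4).\fin

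\bigskip Suppose $E_\infty=\emptyset$. Two components of $W$ are \emph{neighbours} if they border the same curve $C$. Any two components are linked by a sequence of neighbours, since the plane is connected.

Each component which borders $C$ passes through the centre of a square which has a side in $C$. Any two segments of $C$ have the same $n$-th derivative $e_n$ for $n$ large. So two neighbours eventually pass through the two squares adjacent to $e_n$, and so does each frontier that they contain. These squares are different for the two neighbours, because distinct components of $W$ lie in distinct trees of walls. In particular, $C$ borders at most two components.

Choose a frontier in each of the two neighbours. Their \emph{configuration} at level $n$ is $\mathsf Bjk$ or $\mathsf Djk$. The letter, or \emph{type}, is the label of the endpoint of $e_n$ in $E_{n+1}$. The digits $j$ and $k$ are the states in the outer and in the inner square.

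\hd{Lemma 3.1.3.} The successive configurations follow the table below.
\[
\begin{array}{c|l|l}
 & s_n=+ & s_n=-\\ \hline
\mathsf D33 & \mathsf D33 & \mathsf B11\\
\mathsf B13 & \mathsf D33,\ \mathsf D32 & \mathsf B11,\ \mathsf B12\\
\mathsf B21 & \mathsf B13,\ \mathsf B12 & \mathsf D31,\ \mathsf D32\\
\mathsf D31 & \mathsf D23 & \mathsf B21\\
\mathsf B11 & \mathsf D23 & \mathsf B21\\
\mathsf D23 & \mathsf D31 & \mathsf B13\\ \hline
\mathsf D13 & \mathsf D32 & \mathsf B12\\
\mathsf D32 & \mathsf D13 & \text{none}\\
\mathsf B12 & \mathsf D13 & \text{none}
\end{array}
\]
The step of the inner square is open except from $\mathsf B21$. If $\varepsilon$ is not ultimately alternating, each infinite path in the table comes from two neighbours in a covering with $E_\infty=\emptyset$.

\hd{Proof of the Lemma.} Let $P$ be the outer and $Q$ the inner square. We have $e_{n+1}=[B(Q),D(Q)]$, and therefore:

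\noindent a) $Q'$ is outer if and only if the step of $Q$ is open;

\noindent b) $e_{n+1}$ has the type $\mathsf D$ if and only if $D(Q')=D(Q)$.

\noindent In type $\mathsf B$ we have $B(P)=B(Q)$, and in type $\mathsf D$ we have $B(P)^*=B(Q)$. The $(n+1)$-wall at $B(Q)$ touches exactly one of $P',Q'$, whence:

\noindent c) the steps of $P$ and $Q$ are alike in type $\mathsf D$, and different in type $\mathsf B$.

These rules, with (1) and (2), give all the successors of a configuration. A closed step requires the state $1$, so $\mathsf Bjk$ has no successor for $j,k\ge2$. Apart from such configurations, $\mathsf Djk$ with $j,k\le2$ only leads to configurations of the same form. By b), this would give a point of $E_\infty$. Finally, $\mathsf B31$ only leads to configurations already excluded. The rules give the table for the nine remaining ones.

Conversely, an infinite path prescribes the steps of two adjacent towers, and hence a chain. Suppose that $s_n=-$ infinitely often and that $D_n$ is ultimately constant in one of the towers. By (1), its step is closed at each large $n$ with $s_n=-$. After a closed step its square is inner, by a) and c). So b) gives the type $\mathsf D$ one level later. In the table, this type persists until the next $s_n=-$, where both steps are open, a contradiction.

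Thus Lemma 3.1.1 gives two frontiers. They are in different trees, since a wall joins squares of the same chessboard colour. There are at least $3$ curves, so $E_\infty=\emptyset$ by (F4). Both trees border the curve whose derivatives contain the $e_n$, so the two components are neighbours.\fin

\hd{Proof of the Theorem.} If $E_\infty\neq\emptyset$, then (F4) gives the number of curves. Up to translation there are two such coverings, one for each wall on $E_\infty$. Now suppose $E_\infty=\emptyset$. By Lemma 2.2, the number of curves is $1+f+2t$, where $f$ components of $W$ are frontiers and $t$ are tripods.

\medskip\noindent\emph{Ultimately alternating case.} With $s_n=+$ for $n$ large, each path in the table ultimately stays in type $\mathsf D$, which gives a point of $E_\infty$. So there are no neighbours. There is no tripod either, and there are at most $2$ curves.

\medskip\noindent\emph{Generic case.} A path which enters the last three rows remains there and has $s_n=+$ at every second level. So each path stays in the first six rows. In particular, none of $\mathsf D1k$, $\mathsf B3k$, $\mathsf Dj2$, $\mathsf Bj2$ occurs. For the square of either frontier, this means that $e_n$ is not $[A_n,D_n]$ in state $1$, is not $[A_n,B_n]$ in state $3$, and does not contain $\bar A_n$ in state $2$.

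For each state, the excluded sides of the square are all those which lie on one side of the frontier. Hence a frontier cannot have a neighbour on each side. Each side of the square is excluded for some state, so a tripod has no neighbour. Consequently there are at most $3$ curves, with equality when $W$ is a tripod or a pair of frontiers.

The tripod gives one covering up to direct isometry. For pairs, the first six rows define a deterministic automaton. The sets
\[
\{\mathsf D33,\mathsf B13,\mathsf B21\},\qquad\{\mathsf D31,\mathsf B11,\mathsf D23\}
\]
are preserved by $+$ and exchanged by $-$. Two paths which are in the first set at the same level coincide two levels later. So there are exactly two paths if we identify those which ultimately coincide, and both occur by Lemma 3.1.3. The tail of the path is invariant under direct isometries, and it determines the chain up to direct isometry. In all, we have $3$ coverings by $3$ curves up to direct isometry.

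\medskip\noindent\emph{Semi-alternating case.} Call $n$ \emph{free} if it has the parity of the large elements of $R$, and \emph{fixed} otherwise. We consider only large levels. At a free level, $\mathsf B11$ and $\mathsf B21$ do not occur, since they never follow $+$. Neither does $\mathsf D32$, which would force $s_n=+$ at all later free levels, nor $\mathsf B12$, which leads to $\mathsf D32$ at the next free level.

From one free level to the next, $\mathsf D31$ persists if $s_n=+$ and becomes $\mathsf B13$ if $s_n=-$. The configurations $\mathsf B13$ and $\mathsf Dj3$ lead to some $\mathsf Dj'3$. So we ultimately have $\mathsf Dj3$ at each free level.

The outer square of a free level makes an open step and becomes inner. It then makes another open step and becomes outer again. So its component is a tripod. All the frontiers of the other component have the state $3$ at free levels, so that component is a single frontier. At free levels, $e_n$ is the side $[A_n,D_n]$ for the tripod and the side $[\bar A_n,D_n]$ for the frontier. Hence neither has a second neighbour, and there are $4$ curves.

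Such a covering exists, by Lemma 3.1.3 applied to the path which has $\mathsf D13$ at each free level. By Lemma 3.1.2, it is the only covering with a tripod up to direct isometry. So it is the only one with more than $2$ curves.

\medskip\noindent\emph{Counting up to translation.} If a half-turn $z\mapsto2c-z$ preserves each $E_n$, then $c\in E_n+\lambda^{n-2}\G=E_{n-2}$ for $n\ge2$, so $c\in E_\infty$. Hence the coverings above have no rotational symmetry, and each gives $4$ classes up to translation.

For two curves, start from the state $1$, at a level beyond $R$ if $R$ is finite. We can reach the state $2$ by an open or by a closed step, and open steps then lead back to the state $1$. So $2^\omega$ chains carry a sequence of states. Only countably many chains have $E_\infty\neq\emptyset$ or more than $2$ curves. The others give exactly $2$ curves by Lemma 3.1.1, and each translation class is countable.

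For one curve, note that the chains form a Cantor space in which the translates of any chain are dense. For two given segments, being joined by a subcurve which avoids $E_\infty$ is an open condition on the chain. It is dense by (F5) and (F4). By Baire's theorem, $2^\omega$ chains give a single curve.\fin

\sect{4. Arbitrary coverings.}

We show that two curves with an infinite common boundary have the same chain and the same instructions, unless some derivative of this boundary is straight. Then we assemble coverings along straight lines.

\hd{Definitions.} A path of walls is a \emph{staircase} if it turns at each square, alternately left and right. A \emph{fault of level} $m$ of a regular covering is a frontier whose $m$-th derivative is a straight line.

\bigskip The derivative of a staircase keeps every second wall and is straight. A straight path has the state $2$ in each square. Its derivative has the same midpoints, which are now collinear adjacent vertices, so it is a staircase.

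\hd{Lemma 4.1.} 1) Suppose that a half-frontier of a regular covering has a straight $m$-th derivative. Then $s_n=+$ for $n=m,m+2,\dots$, and the covering has a fault of level $m$. If $E_\infty=\emptyset$, this fault contains all but finitely many walls of the half-frontier.

\noindent 2) Suppose $s_n=+$ for $n=m,m+2,\dots$. A frontier which has the state $2$ in a tower at all these levels is a fault of level $m$. For a given labelled $Q_m$, there are $2^\omega$ regular coverings by $2$ curves, with different chains, which have such a fault.

\hd{Proof.} For 1), take a square $Q_m$ on the straight path. Its step is open since $B_m$ is a port. The $(m+2)$-th derivative is straight, so the port $D_m$ is in $E_{m+3}$ and $D_{m+1}=D_m$. By (1) we have $s_m=+$, and we repeat the argument.

Let $L$ be the straight line which contains the path. Each point of $L\cap E_{m+1}$ which lies in some $F_n$ is congruent modulo $\lambda^{n+2}$ to a midpoint on the path. So its $m$-wall lies on $L$. If a point of $E_\infty$ is an exception, then the quarter-turn about it shows that the perpendicular line through it consists of $m$-walls.

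For 2), let $L$ be the line through $B_m$ and $D_m$, and consider the levels $n=m,m+2,\dots$. We have $A_{n+1}=B_n$ and $D_{n+1}=D_n\in E_{n+3}$, so the ports at level $n+2$ are $D_n$ and $2B_n-D_n$. Hence all these ports are on $L$, and so are their walls at the corresponding levels. In particular, both the $n$-wall and the $(n+2)$-wall at $D_n$ lie on $L$.

By (D2), the rule which relates $n$-walls to $(n+2)$-walls is invariant under $\lambda^{n+3}\G$. So, at each point of $L\cap E_{n+3}$, the $n$-wall lies on $L$ if and only if the $(n+2)$-wall does. By downward induction, the $m$-wall at $B_n$ lies on $L$. Each point of $L\cap E_{n+1}$ is congruent modulo $\lambda^{n+3}$ to $B_n\in F_{n+1}$ or to $D_n\in E_{n+3}$. So all the $m$-walls on $L\cap E_{m+1}$ lie on $L$, except possibly at a point of $E_\infty$. Such a point is congruent to each $D_n$. As the ports $D_n$ and $2B_n-D_n$ are the points of $L\cap E_{n+3}$ on either side of $B_n$, and these intervals are nested and increasing, it is either outside all of them or ultimately equal to $D_n$. In the second case it is a port, and its $m$-wall lies on $L$ by the same induction. The first case is impossible, because a point of $L\cap E_{n+3}$ outside the interval is at distance at least $|\lambda|^{n+3}$ from $B_m$.

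Finally, the states $2,1,2,1,\dots$ obey (2) if the steps $m,m+2,\dots$ are open, whatever the other steps. This gives $2^\omega$ chains. We discard the countably many with $E_\infty\ne\emptyset$ or more than $2$ curves, and apply Lemma 3.1.1.\fin

\hd{Theorem 4.2.} A complete folding curve $C$ belongs to a covering which does not satisfy the local isomorphism property if and only if a regular covering containing $C$ has a fault. In that case, it belongs to $2^\omega$ such coverings. There exists such a curve with instructions $\varepsilon$ if and only if $\varepsilon$ is not generic.

\hd{Lemma 4.2.1.} Suppose that two regular coverings have a common half-frontier, and that their chains or their instructions are different. Then, in each of them, some derivative of this half-frontier is straight.

\hd{Proof of the Lemma.} Let $n$ be the first level where the sets $F_n$, or the $n$-walls on $F_n$, are different. The $n$-th derivative of the half-frontier is the same in both coverings, so we can suppose $n=0$.

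If the sets $F_0$ are equal, then all the walls on $F_0$ are different. So the path avoids $F_0$, always has the state $2$, and is straight.

Otherwise, the set $F_0$ of each covering is the set $E_1$ of the other. The path cannot go straight through a square, since its ports would be in both sets $E_1$. Two successive turns in the same direction would give parallel walls at two points at distance $\sqrt2$. These points lie in one of the sets $F_0$, which contradicts $(\ast_0)$. So the path is a staircase, and its derivative is straight.\fin

\hd{Proof of the Theorem.} Let $\mathcal C\ni C$ be a covering which is not regular. Let $\mathcal U$ consist of the curves of $\mathcal C$ which have the same chain and instructions as $C$. They belong to the regular covering $\mathcal R$ which has these data and agrees with $\mathcal C$ on $E_\infty$. As $\mathcal U\neq\mathcal C$, the set $\partial\mathcal U$ is a nonempty union of frontiers, which are also frontiers of $\mathcal R$.

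By Lemma 2.2, each end of such a frontier ultimately borders a single curve of $\mathcal C-\mathcal U$. It is therefore a half-frontier of a regular covering containing that curve. By Lemma 4.2.1, it has a straight derivative in $\mathcal R$. By Lemma 4.1, $\mathcal R$ has a fault.

Conversely, let $\mathcal R\ni C$ have a fault with $m$-th derivative $L$. Lemma 4.1 gives $2^\omega$ regular patterns on $E_m$, with different chains, in which $L$ is a frontier. On the side of $L$ which does not contain $C^{(m)}$, replace the $m$-th derivative of $\mathcal R$ by one of them. Then take antiderivatives with the same walls as $\mathcal R$ on $F_{m-1},\dots,F_0$. We obtain $2^\omega$ coverings which contain $C$. All but at most one contain curves with two different chains, and so are not regular.

The last statement follows from Lemma 4.1.\fin

\hd{Theorem 4.3.} Write $N=3$, $6$ or $8$ according as $\varepsilon$ is generic, semi-alternating or ultimately alternating. There exists a covering by $r$ curves, one of which has the instructions $\varepsilon$, if and only if $1\le r\le N$.

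\hd{Lemma 4.3.1.} For $\varepsilon$ semi-alternating, a regular covering has at most one fault. The covering by $4$ curves has one, with $2$ curves on each side. It is of level $0$ if $s_n=+$ for each even $n$.

\hd{Proof of the Lemma.} A covering by $2$ curves has only one frontier. Consider the covering by $4$ curves. By Lemma 4.1, a fault has the state $2$ at all large fixed levels. At these levels the isolated frontier has the state $1$ or $3$, and the three frontiers of the tripod have distinct states.

Let $m$ be such that $s_n=+$ for $n=m,m+2,\dots$. By (2), the frontier of the tripod which has the state $2$ at level $m$ has it at all these levels. So it is a fault of level $m$. At large fixed levels, the square of the tripod is inner and $e_n$ contains $\bar A_n$. So the fault has the isolated frontier on the side of $\bar A_n$, and the third branch of the tripod on the side of $A_n$.\fin

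\bigskip A \emph{half-covering} is the set of curves on one side of a straight frontier in a covering. Any two half-coverings form a covering after one of them is moved by a direct isometry of $\G$.

\hd{Lemma 4.3.2.} There is a half-covering by $3$ curves. There is a half-covering by $4$ curves which contains curves with each of the instructions $((-1)^n)_n$ and $(-(-1)^n)_n$.

\hd{Proof of the Lemma.} Consider the regular covering with $E_n=\lambda^n\G$ whose walls have the slope $+1$ at $0$, at $1$ and at each $2^j\lambda$ with $j\ge0$, and the slope $-1$ at each $2^j$ with $j\ge1$. By $(\ast_n)$, the line $\mathbb R\lambda$ is a frontier, and the walls at $1,2,3,\dots$ form a staircase with origin $c=(1-i)/2$. By Lemma 4.1 for $m=0$ and $m=1$, the instructions alternate. By (F4), there are $6$ curves. The half-turn about $0$ preserves the covering, so there are $3$ curves on each side of $\mathbb R\lambda$.

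By the invariance under quarter-turns, the half-line $c+\mathbb R_+(1-i)$ consists of walls. With the staircase, it bounds a sector $\Sigma\subset\{x+iy\mid x\ge|y|\}$. The four sectors $i^k\Sigma$ do not overlap, each contains a curve, and none contains one of the two curves through $0$. So $\Sigma$ is filled by a single curve.

The map $g(z)=\bar z+1$ sends the staircase onto the same staircase without its first wall. So $\Sigma$ and $g(\Sigma)$ fit together and form the quadrant with vertex $c$ bounded by the directions $1\pm i$. It is filled by two curves with opposite instructions. Its images under the quarter-turns about $c$ form a covering by $8$ curves, as in [3, Fig. 9]. Two adjacent quadrants give the required half-covering.\fin

\hd{Proof of the Theorem.} The generic case follows from Theorems 3.1 and 4.2, and the bound $8$ is Theorem 1.1.

Let $\varepsilon$ be semi-alternating. Regular coverings have at most $4$ curves, so consider $\mathcal C$, $\mathcal U$ and $\mathcal R$ as in the proof of Theorem 4.2. The covering $\mathcal R$ has a fault $\Gamma$, of some level $m$, which is unique by Lemma 4.3.1. If $\mathcal R$ has $2$ curves, then $\Gamma$ is its only frontier. If it has $4$ curves, then $E_\infty=\emptyset$, and both ends of each frontier in $\partial\mathcal U$ ultimately lie in $\Gamma$ by Lemma 4.1. As there is no cycle, we have $\partial\mathcal U=\Gamma$ in both cases. So $\mathcal U$ fills one side of $\Gamma$ and has at most $2$ curves.

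Consider the half-turn about the midpoint of a wall of the $m$-th derivative of $\Gamma$. It preserves this straight line and the walls of $\mathcal R$ on $F_0,\dots,F_{m-1}$. So it preserves $\Gamma$ and exchanges its sides. The curves of $\mathcal C-\mathcal U$ and their images are therefore pairwise disjoint. By Theorem 1.1, $\mathcal C-\mathcal U$ has at most $4$ curves, and $\mathcal C$ has at most $6$.

It remains to obtain each value of $r$ when $\varepsilon$ is not generic. The value $1$ is given by (F5). The two antiderivatives of a covering are coverings with the same number of curves, and they give a chosen curve the two possible first instructions. So we can remove finitely many terms from $\varepsilon$. We can thus suppose that $s_n=+$ for each even $n$, and for each $n$ in the ultimately alternating case.

By Lemmas 4.1, 4.3.1 and 4.3.2, there are half-coverings by $1$, $2$, $3$ and $4$ curves. By the same lemmas, a curve with instructions $\varepsilon$ belongs to a half-covering by $1$ curve. It can also be found in one by $2$ curves in the semi-alternating case, and in one by $4$ curves in the alternating case. Assembling two half-coverings gives each $r\in\{2,\dots,N\}$.\fin

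\hd{Corollary 4.4.} A complete folding curve with generic instructions belongs to exactly one covering. This covering satisfies the local isomorphism property and has at most $3$ curves.

\hd{Proof.} By Theorem 4.2, each covering which contains the curve is regular. So it is determined apart from the wall on $E_\infty$. If $E_\infty\neq\emptyset$, there are two curves by (F4), and both pass through this point, so its wall is also determined. The bound comes from Theorem 3.1.\fin

\hd{Remark.} By Theorem 4.3, Theorem 1.1 is optimal, and all the curves of a covering by $7$ or $8$ curves have ultimately alternating instructions. We do not know whether the last property also holds for $7$ or $8$ disjoint curves which do not cover the plane.

\bigskip\bigskip

\begin{center}
\textbf{References}
\end{center}

\noindent The numbers of the statements of [3] and [4] are those of the arXiv versions.

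\medskip

\noindent [1] C. Bandt, Combinatorial topology of three-dimensional self-affine tiles, arXiv:1002.0710.

\noindent [2] C. Davis and D.E. Knuth, Number representations and dragon curves I, J. Recreational Math. 3 (1970), 66-81.

\noindent [3] F. Oger, Paperfolding sequences, paperfolding curves and local isomorphism, Hiroshima Math. J. 42 (2012), 37-75; arXiv:0806.1210.

\noindent [4] F. Oger, The number of paperfolding curves in a covering of the plane, Hiroshima Math. J. 47 (2017); arXiv:1408.3038.

\noindent [5] F. Oger, Coverings of the plane by self-avoiding curves which satisfy the local isomorphism property, arXiv:2310.19364.

\noindent [6] K. Ryde, Iterations of the dragon curve, online manuscript.

\noindent [7] H. Verrill, On the boundary of the Harter-Heighway dragon curve, arXiv:2407.17326.

\end{document}
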